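\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}

\title[Irreducible inclusions and entropy realization]{Irreducible inclusions and entropy realization for $\mathrm{II}_1$ factors without property (T)}
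\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a separable $\mathrm{II}_1$ factor $M$ fails property (T) if and only if it is an irreducible subfactor of a McDuff $\mathrm{II}_1$ factor. In that case, for every normal generating hyperstate, we embed $M$ irreducibly into a factor of any prescribed type $\mathrm{II}_\infty$ or $\mathrm{III}_\lambda$ which has a hypertrace but no normal one, and on which the Furstenberg entropy takes every value in $(0,+\infty)$. The inclusion can be made mixing exactly when $M$ has the Haagerup property. We also disprove two further strengthenings: no single inclusion works for all hyperstates, and property (T) is not characterized by an entropy gap for stationary hyperstates.
\end{abstract}

\maketitle

\section{Introduction}

Property (T) of a countable group $\Gamma$ can be read off from its ergodic nonsingular actions. Fix a generating measure $\mu\in\mathrm{Prob}(\Gamma)$. If $\Gamma$ has property (T), then the Furstenberg $\mu$-entropy is bounded away from $0$ on the ergodic actions that have no equivalent invariant probability measure \cite{Ne03,BHT16}. Bowen-Hartman-Tamuz \cite{BHT16} proved the converse for every generating $\mu$. Danilenko \cite{Da15} then showed that, without property (T), every number in $(0,+\infty)$ is the entropy of an ergodic action of type $\mathrm{III}_1$. For locally compact groups, see \cite{AIM21} for invariant means and entropy, and \cite{Da21} for the possible Krieger types.

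For a $\mathrm{II}_1$ factor $M$, actions are replaced by inclusions $M\subset\CA$, ergodicity by \textbf{irreducibility} ($M'\cap\CA=\bC$), and $\mu$ by a normal hyperstate $\varphi$ on $B(L^2(M))$. Das-Peterson \cite{DP22} defined the Furstenberg entropy $h_\varphi(\CA,\zeta)$ in this setting, and obtained an entropy gap for irreducible inclusions of property (T) factors. In the other direction, Zhou \cite[Theorem A]{Zh24} proved that the following are equivalent:
\begin{itemize}
\item[(i)] $M$ fails property (T);
\item[(ii)] Some inclusion $M\subset\CA$ has a hypertrace but no normal hypertrace;
\item[(iii)] For some inclusion without normal hypertrace and some normal regular strongly generating $\varphi$, one has $\inf_\zeta h_\varphi(\CA,\zeta)=0$.
\end{itemize}

The algebra $\CA$ constructed there is semifinite and $M'\cap\CA$ is infinite dimensional, so that it corresponds to a non-ergodic action. The entropy estimate requires $\varphi$ to have finite von Neumann entropy. Our main theorem removes these restrictions and determines the finite values of the entropy. We write $R$ for the hyperfinite $\mathrm{II}_1$ factor. The remaining notation is recalled in Section \ref{sec prelim}.

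\begin{letterthm}\label{thm A}
For a separable $\mathrm{II}_1$ factor $M$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ fails property (T);
\item[(ii)] There are a $\mathrm{II}_1$ factor $N$ and an inclusion $M\subset N\ovt R$ such that, for every inclusion $R\subset\CB$,
$$M'\cap(N\ovt\CB)=1\otimes(R'\cap\CB);$$
\item[(iii)] $M$ is an irreducible subfactor of a McDuff $\mathrm{II}_1$ factor;
\item[(iv)] There is a $\mathrm{II}_1$ factor $P$ such that, for every infinite factor $\CC$ and every normal generating hyperstate $\varphi\in\CS_\tau(B(L^2(M)))$, there is an inclusion $M\subset\CA=P\ovt\CC$ with the following properties:
\begin{itemize}
\item[(a)] $M'\cap\CA=\bC$, and $L^2(\CA)$ is a weakly mixing $M$-bimodule;
\item[(b)] $\CA$ has a hypertrace but no normal hypertrace;
\item[(c)] for every $t\in(0,+\infty)$ there is a normal faithful hyperstate $\zeta$ on $\CA$ with $h_\varphi(\CA,\zeta)=t$;
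\end{itemize}
\item[(v)] Some irreducible inclusion $M\subset\CA$ has a conditional expectation but no normal conditional expectation;
\item[(vi)] For some (equivalently, every) normal generating hyperstate $\varphi$, the infimum of $h_\varphi(\CA,\zeta)$ over irreducible inclusions $M\subset\CA$ without normal conditional expectation and normal faithful hyperstates $\zeta$ is $0$.
\end{itemize}
\end{letterthm}

An algebra $\CA$ as in (v) is necessarily a factor of type $\mathrm{II}_\infty$ or $\mathrm{III}$. Since $P\ovt\CC$ has the same flow of weights as $\CC$, condition (iv) realizes all these types, and every flow of weights in type $\mathrm{III}_0$. The value $t=0$ is excluded by (b), by Lemma \ref{small entropy}.

The corresponding refinement of \cite[Theorem B]{Zh24} is the following.

\begin{letterthm}\label{thm B}
For a separable $\mathrm{II}_1$ factor $M$, the following are equivalent.
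\begin{itemize}
\item[(i)] $M$ has the Haagerup property;
\item[(ii)] Condition (iv) of Theorem \ref{thm A} holds with $L^2(\CA)$ mixing;
\item[(iii)] There is an irreducible inclusion $M\subset\CA$ with a hypertrace such that $L^2(\CA)$ is mixing.
\end{itemize}
\end{letterthm}

Theorem \ref{thm A} suggests two questions. Can the inclusion be chosen independently of $\varphi$? Can the hyperstates $\zeta$ be chosen $\varphi$-stationary, at least for a suitable regular $\varphi$? Both answers are negative.

\begin{letterthm}\label{thm C}
Let $M$ be a separable $\mathrm{II}_1$ factor.
\begin{itemize}
\item[(1)] If $M\subset\CA$ has no normal conditional expectation, then there is a normal regular strongly generating hyperstate $\varphi$ such that $h_\varphi(\CA,\zeta)=+\infty$ for all normal faithful hyperstates $\zeta$ on $\CA$.
\item[(2)] Let $M=Q\rtimes\ZZ$ for an outer action on a $\mathrm{II}_1$ factor $Q$ with property (T). Then $M$ fails property (T). However, for every normal regular generating hyperstate $\varphi$ there is $\epsilon>0$ such that $h_\varphi(\CA,\zeta)\geq\epsilon$ whenever $M\subset\CA$ has no normal conditional expectation and $\zeta$ is a normal faithful $\varphi$-stationary hyperstate.
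\end{itemize}
\end{letterthm}

For groups, a pair $(\Gamma,\mu)$ with a stationary entropy gap but without property (T) was given in \cite[Proposition 7.5]{BHT17}.

The plan of the proof of Theorem \ref{thm A} comes from \cite{BHT16,Da15}. There, the Jones-Schmidt theorem \cite{JS87} supplies a hyperfinite quotient of an action, and a cocycle depending on remote coordinates of the quotient gives a skew product of small entropy. Our main new ingredient is condition (ii), which takes the place of the hyperfinite quotient. Its proof starts, as in \cite{Zh24}, from the results of Tan \cite{Ta23} and Shlyakhtenko \cite{Sh99}. We obtain the embedding as a limit of inner perturbations of $M\otimes1\subset N\ovt R$. For related constructions of ergodic embeddings and ergodic perturbations, see \cite{Po21,MV24}.

\medskip
\noindent{\bf Conventions.} Von Neumann algebras have separable predual, and inclusions are normal and unital. The trace of any tracial algebra is denoted by $\tau$, and the trace preserving conditional expectation onto a subalgebra $Q$ by $E_Q$. A symmetry is a self-adjoint unitary. For a unitary $u$ and a functional $\omega$, we put $\Ad u(x)=uxu^*$ and $u\cdot\omega=\omega\circ\Ad u^*$. Inner products are linear in the first variable. Throughout, $M$ is a $\mathrm{II}_1$ factor.

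\section{Preliminaries}\label{sec prelim}

\subsection{Hyperstates and hypertraces.}

Let $M\subset\CA$. A \textbf{hyperstate} on $\CA$ is a state extending $\tau$, and $\CS_\tau(\CA)$ is the set of these states. For $Q\subset\CA$, a state $\omega$ is \textbf{$Q$-central} if $u\cdot\omega=\omega$ for all $u\in\CU(Q)$. A \textbf{hypertrace} is an $M$-central state. The (normal) hypertraces are exactly the states $\tau\circ E$, where $E:\CA\to M$ is a (normal) conditional expectation \cite[Lemma 3.1]{Zh24}.

By \cite[Section 2]{DP22}, a normal hyperstate $\varphi$ on $B(L^2(M))$ can be written as
\begin{equation}\label{form}
\varphi=\sum_{i\geq1}\langle\,\cdot\,\hat z_i,\hat z_i\rangle,\qquad z_i\in M,\quad\sum_iz_iz_i^*=1.
\end{equation}
It is \textbf{regular} if also $\sum_iz_i^*z_i=1$. It is \textbf{generating} if the $z_i$ generate $M$ as a von Neumann algebra, and \textbf{strongly generating} if they generate a weakly dense unital algebra. These notions do not depend on the choice of $(z_i)$. A hyperstate $\zeta$ on $\CA$ is \textbf{$\varphi$-stationary} if $\zeta(a)=\sum_i\zeta(z_i^*az_i)$ for all $a\in\CA$.

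\subsection{The standard form and entropy.}

In the standard form $(\CA,L^2(\CA),J,L^2(\CA)_+)$, a normal state $\omega$ is implemented by a unique $\xi_\omega\in L^2(\CA)_+$. By \cite{Ha75},
\begin{equation}\label{PS}
\xi_{u\cdot\omega}=u\xi_\omega u^*,\qquad\Vert\xi_\omega-\xi_{\omega'}\Vert^2\leq\Vert\omega-\omega'\Vert.
\end{equation}
In particular, $\CA$ has a normal $Q$-central state if and only if $L^2(\CA)$ has a non-zero $Q$-central vector.

Let $\zeta$ be a normal faithful state with modular operator $\Delta_\zeta$, so that $\Delta_\zeta^{1/2}a\xi_\zeta=\xi_\zeta a$ for $a\in\CA$. Let $\nu_a$ be the spectral measure of $\Delta_\zeta$ at the vector $a\xi_\zeta$, and put
$$\CE_\zeta(a)=\int(t-1-\log t)\dd\nu_a(t)\in[0,+\infty].$$
If $\zeta(a^*a)=\zeta(aa^*)$, then $\CE_\zeta(a)=-\int\log t\dd\nu_a(t)$. Hence, when $\zeta$ is a hyperstate and $e$ is the projection onto $\overline{M\xi_\zeta}\cong L^2(M)$, the \textbf{Furstenberg entropy} of \cite{DP22} is
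\begin{equation}\label{entropy}
h_\varphi(\CA,\zeta)=-\varphi(e\log\Delta_\zeta\, e)=\sum_i\CE_\zeta(z_i).
\end{equation}

For a unitary $u\in\CA$, the relative modular operator $\Delta_{\zeta,u\cdot\zeta}$ is $(JuJ)\Delta_\zeta(JuJ)^*$. In terms of Araki's relative entropy, this gives
\begin{equation}\label{relative}
\CE_\zeta(u)=S(u\cdot\zeta\,\Vert\,\zeta)=S(\zeta\,\Vert\,u^*\cdot\zeta).
\end{equation}
We need two standard facts about normal states $\omega,\omega'$ \cite[Chapter 5]{OP93}. If $\omega\leq C\omega'$, then $S(\omega\Vert\omega')\leq\log C$. Also, $S$ decreases under restriction to a subalgebra, so that for every projection $p$,
\begin{equation}\label{binary}
S(\omega\Vert\omega')\geq-\omega(p)\log\omega'(p)-\log2.
\end{equation}

The next lemma is the argument behind the entropy gap in \cite{Ne03,DP22}.

\begin{lemma}\label{small entropy}
Let $\varphi$ be a normal generating hyperstate. Let $\zeta_n$ be normal faithful hyperstates for inclusions $M\subset\CA_n$, and put $\xi_n=\xi_{\zeta_n}$. If $h_\varphi(\CA_n,\zeta_n)\to0$, then $\Vert x\xi_n-\xi_nx\Vert\to0$ for all $x\in M$.
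\end{lemma}

\begin{proof}
Since $t-1-\log t\geq(1-t^{1/2})^2$, we have $\sum_i\Vert z_i\xi_n-\xi_nz_i\Vert^2\leq h_\varphi(\CA_n,\zeta_n)$. So the conclusion holds for each $z_i$. The elements for which it holds form a unital algebra, which is self-adjoint because $J\xi_n=\xi_n$. This algebra is $\Vert\cdot\Vert_2$-closed in $M$ because $\Vert x\xi_n\Vert=\Vert\xi_nx\Vert=\Vert x\Vert_2$. Hence it equals $M$.
\end{proof}

\subsection{Bimodules, property (T) and the Haagerup property.}\label{bimodules}

The factor $M$ has \textbf{property (T)} if there are a finite set $F\subset M$ and $\delta>0$ such that every $M$-bimodule containing a unit vector $\xi$ with $\max_{x\in F}\Vert x\xi-\xi x\Vert\leq\delta$ has a non-zero central vector. In that case, the distance from almost central unit vectors to the space of central vectors tends to $0$ \cite[Proposition 1]{CJ85}.

For an $M$-bimodule $H$ and a sequence $(u_n)\subset\CU(M)$, consider the condition
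\begin{equation}\label{mixing}
\lim_n\sup_{y\in(M)_1}|\langle u_n\xi y,\eta\rangle|=0\qquad(\xi,\eta\in H).
\end{equation}
We call $H$ \textbf{left weakly mixing} if \eqref{mixing} holds for some sequence, and \textbf{left mixing} if it holds whenever $u_n\to0$ weakly \cite{PS12}. We omit the word ``left'' when the contragredient $\bar H$ has the same property. This is automatic for $H=L^2(\CA)$, as $J$ identifies $H$ with $\bar H$. Weakly mixing bimodules have no non-zero central vector. The classes of weakly mixing and of mixing bimodules both contain $L^2(M)\otimes L^2(M)$, and both are stable under sub-bimodules, direct sums and Connes tensor products (see \cite{PS12} and \cite[Section 2]{Zh24}).

By \cite[Theorem 4.1]{Ta23}, if $M$ fails property (T), then some weakly mixing $M$-bimodule has almost central unit vectors. The \textbf{Haagerup property} is equivalent to the existence of a mixing bimodule with almost central unit vectors \cite{BF11,OOT17,DKP23}. In particular, it excludes property (T).

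\begin{lemma}\label{bounded}
If $H$ is mixing, then \eqref{mixing} holds for every bounded sequence $(x_n)\subset M$ tending weakly to $0$, in place of $(u_n)$.
\end{lemma}

\begin{proof}
This is known (see \cite{DKP23}), and we include a short argument. We may assume that the $x_n$ are self-adjoint contractions. A maximal abelian subalgebra containing $x_n$ is diffuse, so it contains a weakly null sequence of symmetries. The weak topology on $(M)_1$ is metrizable, so we can choose symmetries $r_n$ commuting with $x_n$ such that $r_n(1-x_n^2)^{1/2}\to0$ weakly. The unitaries $u_n=x_n+\mathrm{i}r_n(1-x_n^2)^{1/2}$ tend weakly to $0$, and $x_n=(u_n+u_n^*)/2$.
\end{proof}

\subsection{Semicircular systems and almost central symmetries.}

We use Shlyakhtenko's construction \cite{Sh99} only through the following variant of an argument in \cite[Section 3]{Ta23}.

\begin{lemma}\label{symmetries}
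If $M$ fails property (T), then there are a tracial von Neumann algebra $\tilde M\supset M$ and symmetries $t_n\in\tilde M$ such that $L^2(\tilde M)\ominus L^2(M)$ is weakly mixing, $E_M(t_n)=0$, and $\Vert[t_n,x]\Vert_2\to0$ for all $x\in M$. If $M$ has the Haagerup property, then $L^2(\tilde M)\ominus L^2(M)$ can be taken mixing.
\end{lemma}

\begin{proof}
Take a weakly mixing (respectively mixing) bimodule $K$ with almost central unit vectors. By \cite[Lemma 2.2]{Ta23}, after replacing $K$ by $K^{\oplus\infty}$, there is an almost central sequence $(\eta_n)$ with $\Vert\eta_n\Vert\to1$ which is subtracial. This means that $\langle x\eta_n,\eta_n\rangle=\tau(xa_n)$ and $\langle\eta_nx,\eta_n\rangle=\tau(xb_n)$, where $0\leq a_n,b_n\leq1$. We may assume that the $\eta_n$ generate $K$, so that $K$ is separable. Add the summand $L^2(M)\otimes L^2(M)$ to $K$, and when $\Vert\eta_n\Vert<1$, add to $\eta_n$ the vector
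$$(1-\Vert\eta_n\Vert^2)^{-1/2}(1-a_n)^{1/2}\otimes(1-b_n)^{1/2}.$$
These corrections tend to $0$, and after making them we have $a_n=b_n=1$. The vectors $\xi_n=2^{-1/2}(\eta_n,\bar\eta_n)$ in $H=K\oplus\bar K$ are then almost central, left and right tracial, and fixed by the canonical involution of $H$.

Let $\tilde M$ be the $M$-valued semicircular system of $H$. It is tracial, with $L^2(\tilde M)=L^2(M)\oplus\bigoplus_{k\geq1}H^{\otimes_M^k}$, and it contains $y_n=\ell(\xi_n)+\ell(\xi_n)^*$, where $\ell(\xi_n)$ is the creation operator. As $\xi_n$ is tracial, $\ell(\xi_n)$ is an isometry, and its adjoint vanishes on $L^2(M)$. Hence $E_M(f(y_n))=\int f\dd\nu$ for bounded Borel functions $f$ on $[-2,2]$, where $\nu$ is the semicircle law. Thus $t_n=\mathrm{sign}(y_n)$ is a symmetry with $E_M(t_n)=0$. For $x\in M$ we have $\Vert[x,y_n]\Vert_2=\Vert x\xi_n-\xi_nx\Vert\to0$. So, for every polynomial $f$,
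$$\limsup_n\Vert[t_n,x]\Vert_2\leq2\Vert x\Vert\,\Vert\mathrm{sign}-f\Vert_{L^2(\nu)}.$$
The right side can be made arbitrarily small.
\end{proof}

\section{McDuff embeddings, averaging and stationary hyperstates}

This section contains the three tools used in the main proofs. The first is the embedding in Theorem \ref{thm A}(ii).

Write $R=\overline{\bigotimes}_{j\geq1}M_2(\bC)$, and let $R_m$ be the product of the first $m$ factors. Let $X_j$ and $Z_j$ be the copies of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in the $j$-th factor. For $L\subset\NN$, let $G_L$ be the group generated by $\{Z_j\mid j\in L\}$. We identify $R$ with $1\otimes R\subset N\ovt R$, and write $N^{\op}\subset B(L^2(N))$ for the right action of $N$.

\begin{theorem}\label{transfer}
If $M$ fails property (T), then there are a $\mathrm{II}_1$ factor $N$ and an embedding $\pi:M\to N\ovt R$ such that
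\begin{equation}\label{generation}
\pi(M)\vee(N^{\op}\otimes1)=B(L^2(N))\ovt R.
\end{equation}
Consequently, $\pi(M)'\cap(N\ovt\CB)=1\otimes(R'\cap\CB)$ for every inclusion $R\subset\CB$.

If $M$ has the Haagerup property, we can also arrange that
\begin{equation}\label{decay}
\lim_n\tau(\pi(u_n)g\pi(u_n)^*g)=0
\end{equation}
for all $g\in G_\NN\setminus\{1\}$ and all weakly null sequences $(u_n)\subset\CU(M)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the inner perturbations.} Take $\tilde M$ and $(t_n)$ from Lemma \ref{symmetries}, using the mixing version if $M$ has the Haagerup property. Let $N$ be the free product, with amalgamation over $M$, of copies $N_1,N_2,\dots$ of $\tilde M$. Put $N_{\leq k}=M\vee\bigvee_{l\leq k}N_l$ and $N_{>k}=\bigvee_{l>k}N_l$. The bimodule $L^2(N)\ominus L^2(M)$ is a direct sum of tensor powers of $L^2(\tilde M)\ominus L^2(M)$, so it is weakly mixing (respectively mixing). Hence $M'\cap N=\bC$. In particular, $N$ is a $\mathrm{II}_1$ factor and $M\vee N^{\op}=B(L^2(N))$.

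Put $k_m=m(m+1)$ for $m\geq0$, and define $\sigma_k\in R$ block by block:
$$(\sigma_{k_{m-1}+1},\dots,\sigma_{k_m})=(X_1,Z_1,\dots,X_m,Z_m)\qquad(m\geq1).$$
Let $s_k\in N_k$ be a copy of one of the $t_n$, to be specified in Step 3. By freeness, $E_M$ vanishes on every non-empty reduced word in the symmetries $s_k$. Define unitaries and embeddings by
$$U_k=\tfrac1{\sqrt2}(1+\mathrm{i}\,s_k\otimes\sigma_k),\qquad V_k=U_1\cdots U_k,\qquad\pi_k(x)=V_k(x\otimes1)V_k^*,$$
with $V_0=1$. For $x\in M$,
\begin{equation}\label{increment}
\Vert\pi_k(x)-\pi_{k-1}(x)\Vert_2=\Vert[U_k,x\otimes1]\Vert_2\leq\Vert[s_k,x]\Vert_2.
\end{equation}
Since $V_k$ commutes with $N^{\op}\otimes1$, we have
$$\CQ_k:=\pi_k(M)\vee(N^{\op}\otimes1)=V_k\big(B(L^2(N))\otimes1\big)V_k^*.$$

\emph{Step 2: one block recovers $R_m$.} Let $H_m=L^2(N_{\leq k_{m-1}})$, and let $e_m$ be the projection of $L^2(N)$ onto $H_m$. We view $B(H_m)$ as a corner of $B(L^2(N))$. We claim that for every contraction $Y\in B(H_m)\otimes R_m$ there is a contraction $Y'\in\CQ_{k_m}$ with
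\begin{equation}\label{recover}
Y'(e_m\otimes1)=Y.
\end{equation}
The computation is a form of the quantum one-time pad \cite{AMTW00}.

Write $a=k_{m-1}$, $b=k_m$ and $W=U_{a+1}\cdots U_b$. Let $\mathcal I$ be the set of subsets of $\{a+1,\dots,b\}$. Then
$$W^*=2^{-m}\sum_{I\in\mathcal I}s_I\otimes\sigma_I,$$
where $s_I$ and $\sigma_I$ are the products of the $s_k$ and of the $-\mathrm{i}\sigma_k$ over $k\in I$, in decreasing order. The $4^m$ unitaries $\sigma_I$ form an orthonormal basis of $L^2(R_m)$. If $I\neq I'$, then $s_{I'}^*s_I$ reduces to a non-empty word in the $s_k$ with $k>a$, so it is orthogonal to $N_{\leq a}$. We therefore have isometries
\begin{align*}
\iota&:H_m\otimes\ell^2(\mathcal I)\to L^2(N),&\iota(\eta\otimes\delta_I)&=s_I\eta,\\
\kappa&:L^2(R)\to\ell^2(\mathcal I)\otimes L^2(R),&\kappa(\xi)&=2^{-m}\sum_I\delta_I\otimes\sigma_I\xi,
\end{align*}
and $W^*=(\iota\otimes1)(1\otimes\kappa)$ on $H_m\otimes L^2(R)$.

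For $y\in R_m$, define a matrix $\lambda(y)$ by $\sigma_Iy=\sum_{I'}\lambda(y)_{II'}\sigma_{I'}$, that is, $\lambda(y)_{II'}=\tau(\sigma_Iy\sigma_{I'}^*)$. Then $\lambda:R_m\to B(\ell^2(\mathcal I))$ is a $*$-homomorphism, and $\kappa y=(\lambda(y)\otimes1)\kappa$.

The unitary $V_a$ lies in $N_{\leq a}\otimes R_m$, so it commutes with $e_m\otimes1$, and $\tilde Y=V_a^*YV_a$ lies in $B(H_m)\otimes R_m$. By the preceding identities, the contraction $T=\iota\,(\id\otimes\lambda)(\tilde Y)\,\iota^*\in B(L^2(N))$ satisfies
$$(T\otimes1)W^*(e_m\otimes1)=W^*\tilde Y.$$
Since $V_b=V_aW$, the operator $Y'=V_b(T\otimes1)V_b^*\in\CQ_b$ satisfies \eqref{recover}.

\emph{Step 3: the choice of the $s_k$.} Fix an orthonormal basis $(\eta_l)$ of $L^2(N)\otimes L^2(R)$. The metric $d(A,A')=\sum_l2^{-l}\Vert(A-A')\eta_l\Vert$ gives the strong topology on bounded sets. Take a strongly dense sequence $(A_m)$ in the unit ball of $B(L^2(N))\ovt R$ in which every term is repeated infinitely often, and put
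$$Y_m=(e_m\otimes1)(\id\otimes E_{R_m})(A_m)(e_m\otimes1).$$
Every element of that unit ball is the strong limit of a subsequence of $(Y_m)$. Note that the $Y_m$ do not depend on the $s_k$. Fix also a $\Vert\cdot\Vert_2$-dense sequence $(x_l)$ in $M$.

We choose the $s_k$ inductively. We always require $\Vert[s_k,x_l]\Vert_2\leq2^{-k}$ for $l\leq k$, and we add further requirements at the end of each block, as follows. Once $s_1,\dots,s_{k_m}$ are chosen, Step 2 gives a contraction $Y_m'\in\CQ_{k_m}$ with $Y_m'(e_m\otimes1)=Y_m$. By Kaplansky's density theorem, there is a finite sum
$$\sum_l\pi_{k_m}(x_{m,l})c_{m,l},\qquad x_{m,l}\in(M)_1,\quad c_{m,l}\in N^{\op}\otimes1,$$
which is a contraction at distance less than $1/m$ from $Y_m'$. Take $\delta_m>0$ such that $d(\sum_ly_lc_{m,l},Y_m')<1/m$ for all $y_l\in(N\ovt R)_1$ with $\Vert y_l-\pi_{k_m}(x_{m,l})\Vert_2\leq\delta_m$. We require that
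$$\Vert[s_k,x_{m,l}]\Vert_2\leq2^{-k}\delta_m\qquad\text{for all $k>k_m$ and all $l$.}$$
Each $s_k$ is subject to finitely many requirements, all known when it is chosen. So a copy of $t_n$ with $n$ large will do.

The maps $\pi_k$ are $\Vert\cdot\Vert_2$-isometric. By \eqref{increment}, they converge pointwise in $\Vert\cdot\Vert_2$ to a trace preserving embedding $\pi:M\to N\ovt R$. Put $Y_m''=\sum_l\pi(x_{m,l})c_{m,l}$. Then $d(Y_m'',Y_m')<1/m$. For fixed $m$, the operators $\sum_l\pi_k(x_{m,l})c_{m,l}$, $k\geq0$, are unitarily conjugate to each other, so their strong limit $Y_m''$ is a contraction. Moreover, $Y_m'-Y_m=Y_m'((1-e_m)\otimes1)\to0$ strongly. Hence $Y_m''-Y_m\to0$ strongly. Since $Y_m''\in\pi(M)\vee(N^{\op}\otimes1)$, this proves \eqref{generation}.

Now let $R\subset\CB$ and $x\in\pi(M)'\cap(N\ovt\CB)$. Inside $B(L^2(N))\ovt\CB$, the element $x$ also commutes with $N^{\op}\otimes1$, hence with $B(L^2(N))\ovt R$. So $x\in1\otimes(R'\cap\CB)$. The reverse inclusion is clear.

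\emph{Step 4: the Haagerup case.} Write $E=E_{M\ovt R}$, where $M\subset N$ is the original inclusion. Fix $g\in G_\NN\setminus\{1\}$, and put $g_k=V_k^*gV_k$. This is a finite sum of terms $w\otimes r$, with $w$ a word in $s_1,\dots,s_k$ and $r\in R$. Hence $E(g_k)=1\otimes b_k$, where $b_k=(\tau\otimes\id)(g_k)$. Since $\tau(s_kw)=0$ for words $w$ in $s_1,\dots,s_{k-1}$, expanding $g_k=U_k^*g_{k-1}U_k$ gives
$$b_k=\tfrac12(b_{k-1}+\sigma_kb_{k-1}\sigma_k),\qquad b_0=g.$$
Each $\sigma_k$ commutes or anticommutes with $g$, and some $\sigma_k$ anticommutes with it. So we can fix $k$ with $E(g_k)=0$.

For $x\in M$, the element $V_k^*\pi(x)V_k=\lim_l\Ad(U_{k+1}\cdots U_l)(x\otimes1)$ belongs to $N_{>k}\ovt R$. For every $l$, we have
$$E(U_l(x\otimes1)U_l^*)=\tfrac12\big(x+E_M(s_lxs_l)\big)\otimes1\in M\otimes1.$$
By freeness, we also have $E(U_lyU_l^*)=E(U_lE(y)U_l^*)$ for $y\in N_{>l}\ovt R$. Applying these two facts from the innermost unitary outwards and passing to the limit, we get $E(V_k^*\pi(x)V_k)=\Psi(x)\otimes1$ for a normal contraction $\Psi:M\to M$.

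Let $u\in\CU(M)$, and write $y=V_k^*\pi(u)V_k=y_0+y_1$ with $y_0=\Psi(u)\otimes1$. The algebras $N_{\leq k}\ovt R$ and $N_{>k}\ovt R$ are free over $M\ovt R$, and $E(g_k)=E(y_1)=0$. So $\tau(y_1g_ky_1^*g_k)=0$, and $y_1$ is orthogonal to $N_{\leq k}\ovt R$. Therefore
$$\tau(\pi(u)g\pi(u)^*g)=\tau(yg_ky^*g_k)=\big\langle(\Psi(u)\otimes1)\,\hat g_k\,(\Psi(u)^*\otimes1),\hat g_k\big\rangle.$$
The vector $\hat g_k$ lies in $(L^2(N)\ominus L^2(M))\otimes L^2(R)$, which is a mixing bimodule over $M\otimes1$. If $u_n\to0$ weakly, then $\Psi(u_n)\to0$ weakly, and Lemma \ref{bounded} gives \eqref{decay}.
\end{proof}

From now on we identify $M$ with $\pi(M)\subset P=N\ovt R$. For $L\subset\NN$, put $P(L)=G_L'\cap P$.

\begin{corollary}\label{escape}
Let $L\subset\NN$ be infinite. Then $\inf_{u\in\CU(M)}\Vert E_{P(L)}(u)\Vert_2=0$. If \eqref{decay} holds, then $\Vert E_{P(L)}(u_n)\Vert_2\to0$ for every weakly null sequence $(u_n)\subset\CU(M)$.
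\end{corollary}

\begin{proof}
For a finite set $F\subset L$, we have $E_{P(F)}=2^{-|F|}\sum_{g\in G_F}\Ad g$. Hence
$$\Vert E_{P(L)}(u)\Vert_2^2\leq\Vert E_{P(F)}(u)\Vert_2^2=2^{-|F|}\Big(1+\sum_{g\in G_F\setminus\{1\}}\tau(ugu^*g)\Big).$$
As $|F|$ is arbitrary, the second assertion follows. For the first, consider the $\Vert\cdot\Vert_2$-closed convex hull of the tuples $(ugu^*)_{g\in G_F\setminus\{1\}}$, $u\in\CU(M)$. Its element of minimal norm has entries of trace zero in $M'\cap P=\bC$, so it is $0$. Pairing with $(g)_g$ gives $\inf_u\sum_{g\neq1}\tau(ugu^*g)\leq0$.
\end{proof}

The second tool supplies the values of a cocycle. Given integers $d_k\geq1$, put
$$I_k=\{0,1\}^{d_k},\qquad\Omega_k=I_1\times\dots\times I_k,\qquad\Sigma_k=\{(\alpha,\beta)\in\Omega_k^2\mid\alpha_k\neq\beta_k\}.$$
Property (1) below will give irreducibility, and property (2) will give mixing.

\begin{lemma}\label{averaging}
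Let $\CC$ be an infinite factor. There are $d_k\geq1$ and maps $w_k:I_k\to\CU(\CC)$ such that, with $T_k=2^{-d_k}\sum_{i\in I_k}\Ad w_k(i)$ and $v(\alpha)=w_1(\alpha_1)\cdots w_k(\alpha_k)$ for $\alpha\in\Omega_k$, the following hold.
\begin{itemize}
\item[(1)] $\lim_k\Vert\omega\circ T_{j+1}\circ\dots\circ T_k\Vert=0$ for all $j\geq0$ and $\omega\in\CC_*$ with $\omega(1)=0$.
\item[(2)] For all $\xi,\eta\in L^2(\CC)$,
$$\epsilon_k(\xi,\eta):=\max_{(\alpha,\beta)\in\Sigma_k}\big|\langle v(\beta)^*\xi v(\beta),v(\alpha)^*\eta v(\alpha)\rangle\big|\longrightarrow0.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal F\subset\CC_*$ be a finite set of functionals vanishing at $1$, let $\Xi\subset L^2(\CC)$ be finite, and let $\epsilon>0$. We claim that there are $d\geq1$ and unitaries $w(i)$, $i\in\{0,1\}^d$, such that
\begin{equation}\label{one step}
\Big\Vert2^{-d}\sum_i\omega\circ\Ad w(i)\Big\Vert<\epsilon,\qquad|\langle w(i)^*\xi w(i),w(i')^*\eta w(i')\rangle|<\epsilon
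\end{equation}
for all $\omega\in\mathcal F$, $\xi,\eta\in\Xi$ and $i\neq i'$.

As $\CC\cong\CC\ovt B(\ell^2)$, there are projections $q$ increasing to $1$ with $q\sim1-q\sim1$. The quantities in \eqref{one step} are continuous in $\omega,\xi,\eta$, uniformly in the unitaries. So we may assume that, for one such $q$, we have $\omega=\omega(q\,\cdot\,q)$ and $\omega(q)=0$ for $\omega\in\mathcal F$, and $\xi=q\xi q$ for $\xi\in\Xi$. Let $\omega_0$ denote the restriction of $\omega$ to $q\CC q$.

We first use a standard duality argument (compare \cite[Proposition 2.5]{Po21}). The norm closed convex hull of $\{(\omega_0\circ\Ad a)_{\omega\in\mathcal F}\mid a\in\CU(q\CC q)\}$ contains $0$. Otherwise, the Hahn-Banach theorem would give $b_\omega\in q\CC q$ with $\mathrm{Re}\sum_\omega\omega_0(ab_\omega a^*)\geq1$ for all $a$. This is impossible, because Dixmier's theorem allows us to average the finitely many $b_\omega$ simultaneously until they are close to scalars. Approximating convex coefficients by dyadic ones, we find $a_1,\dots,a_n\in\CU(q\CC q)$, with $n$ a power of $2$, such that
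$$\Big\Vert\frac1n\sum_l\omega_0\circ\Ad a_l\Big\Vert<\epsilon\qquad(\omega\in\mathcal F).$$

Rotate the standard basis of $\bC^2$ by $n$ distinct angles in $[0,\pi/2)$, and take the $m$-th tensor powers of these bases. We get orthonormal bases $(f_{l,j})_{1\leq j\leq r}$ of $\bC^r$, where $r=2^m$ and $1\leq l\leq n$. There is $\gamma<1$, independent of $m$, such that $|\langle f_{l,j},f_{l',j'}\rangle|\leq\gamma^m$ whenever $(l,j)\neq(l',j')$. Identify $\CC$ with $q\CC q\otimes M_r(\bC)$ so that $q=1\otimes e_{11}$. Put $w(l,j)=a_l\otimes u_{l,j}$, where $u_{l,j}$ is a unitary matrix sending $f_{l,j}$ to the first standard basis vector. Then
$$\frac1{nr}\sum_{l,j}\omega\circ\Ad w(l,j)=\Big(\frac1n\sum_l\omega_0\circ\Ad a_l\Big)\otimes\frac1r\mathrm{Tr}.$$
Identify $L^2(M_r(\bC))$ with the Hilbert-Schmidt matrices. Each $\xi\in\Xi$ has the form $\xi_0\otimes e_{11}$, and $w(l,j)^*\xi w(l,j)$ is the tensor product of $a_l^*\xi_0a_l$ with the projection onto $\bC f_{l,j}$. So the inner products in \eqref{one step} are bounded by $\gamma^{2m}\Vert\xi\Vert\Vert\eta\Vert$. Taking $m$ large proves the claim.

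Now take dense sequences $(\omega_l)$ in $\{\omega\in\CC_*\mid\omega(1)=0\}$ and $(\xi_l)$ in $L^2(\CC)$. Define $w_k$ inductively by applying the claim with $\epsilon=1/k$ and
\begin{align*}
\mathcal F&=\{\omega_l\circ T_{j+1}\circ\dots\circ T_{k-1}\mid l\leq k,\ 0\leq j<k\},\\
\Xi&=\{v(\alpha)^*\xi_lv(\alpha)\mid l\leq k,\ \alpha\in\Omega_{k-1}\},
\end{align*}
where empty products are identities. Properties (1) and (2) follow by density.
\end{proof}

The third tool is a Choquet-Deny type statement, needed for Theorem \ref{thm C}(2).

\begin{lemma}\label{stationary}
Let $M=Q\rtimes\ZZ$ for an outer action on a $\mathrm{II}_1$ factor $Q$, and let $\varphi$ be a normal regular generating hyperstate. Suppose that $\CA\supset M$ has a normal faithful $\varphi$-stationary hyperstate $\zeta$ and a normal $Q$-central state $\omega$. Then $\CA$ has a normal $M$-central state.
\end{lemma}

\begin{proof}
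Let $u\in M$ be the canonical unitary, and put $\Phi(a)=\sum_iz_i^*az_i$. By regularity, $\Phi$ is a normal u.c.p. map on $\CA$. We will only use that $\zeta$ is a normal faithful state with $\zeta\circ\Phi=\zeta$.

Replace $\omega$ by $\frac13\sum_{n\in\ZZ}2^{-|n|}u^n\cdot\omega$, which is still $Q$-central. Its support $e$ commutes with $Q$ and $u$, hence with $M$. We may pass to $Me\subset e\CA e$ and the normalized restriction of $\zeta$. So we assume that $\omega$ is faithful.

Put $D=Q'\cap\CA$ and $\CA_0=M\vee D$. The unitary $u$ normalizes $D$. We have $\omega=\tau\circ E$ for a conditional expectation $E:\CA\to Q$. For $c\in D$ and $x\in Q$, we have $E(cu^n)x=\Ad u^n(x)E(cu^n)$. So $E(c)$ is a scalar, and $E(cu^n)=0$ for $n\neq0$ by outerness. Thus
$$\omega(xcu^n)=\delta_{n,0}\,\tau(x)\omega(c).$$
On the algebraic crossed product of $Q\odot D$ by $\Ad u$, consider the automorphism $\theta(xcu^n)=x(ucu^*)u^n$. By the last formula, $\omega\circ\theta=\omega\circ\Ad u$ on this algebra. Both $\omega$ and $\omega\circ\Ad u$ are normal and faithful on $\CA_0$. By uniqueness of the GNS representation, $\theta$ induces an automorphism of $\CA_0$. It fixes $M$ pointwise and agrees with $\Ad u$ on $D$. In particular, it commutes with $\Phi|_{\CA_0}$.

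Suppose that $a\in\CA_0$ and $\Phi(a)=a$. Then
$$\sum_i[z_i,a]^*[z_i,a]=\Phi(a^*a)-a^*a,$$
and $\zeta$ vanishes on the right side. So $a$ commutes with all $z_i$. The same holds for $a^*$, so $a\in M'\cap\CA_0$. Hence $a\in D$ and $\theta(a)=uau^*=a$.

Given $c\in D$, let $a\in\CA_0$ be a weak cluster point of $\frac1n\sum_{l=1}^n\Phi^l(c)$. Then $\Phi(a)=a$. The states $\zeta$ and $\zeta\circ\theta$ on $\CA_0$ are normal and $\Phi$-invariant, so
$$\zeta(ucu^*)=\zeta(\theta(c))=\zeta(\theta(a))=\zeta(a)=\zeta(c).$$

Finally, $\omega$ is normal, faithful and $Q$-central. By the Kov\'acs-Sz\H{u}cs theorem \cite{KS66}, for every $b\in\CA$ the weakly closed convex hull of $\{vbv^*\mid v\in\CU(Q)\}$ meets $D$ in exactly one point $E'(b)$, and $E':\CA\to D$ is a normal conditional expectation. By uniqueness, $E'\circ\Ad v=E'$ for $v\in\CU(Q)$, and $E'$ commutes with $\Ad u$. So the normal state $\zeta\circ E'$ is invariant under $\CU(Q)$ and $u$, and is therefore $M$-central.
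\end{proof}

\section{Proofs of the main results}

The inclusions in Theorems \ref{thm A} and \ref{thm B} come from the same construction.

\begin{proposition}\label{construction}
Let $M\subset P=N\ovt R$ be as in Theorem \ref{transfer}. Let $\CC$ be an infinite factor and $\varphi\in\CS_\tau(B(L^2(M)))$ a normal generating hyperstate. Then there are an embedding $\rho:P\to\CA=P\ovt\CC$ and infinite sets $\NN\supset L_0\supset L_1\supset\cdots$ such that the inclusion $M\cong\rho(M)\subset\CA$ has the following properties.
\begin{itemize}
\item[(1)] It is irreducible.
\item[(2)] Every $t\in(0,+\infty)$ equals $h_\varphi(\CA,\zeta)$ for some normal faithful hyperstate $\zeta$.
\item[(3)] If $(u_n)\subset\CU(M)$ and $\lim_n\Vert E_{P(L_k)}(u_n)\Vert_2=0$ for every $k$, then \eqref{mixing} holds in $L^2(\CA)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\varphi$ as in \eqref{form}, and take $d_k$ and $w_k$ from Lemma \ref{averaging}. For $(\alpha,\beta)\in\Sigma_k$ and $0\leq j<k$, put
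$$c_j(\alpha,\beta)=w_{j+1}(\alpha_{j+1})\cdots w_k(\alpha_k)\,w_k(\beta_k)^*\cdots w_{j+1}(\beta_{j+1})^*.$$
For $j\geq k$, put $c_j(\alpha,\beta)=1$. In particular, $c_0(\alpha,\beta)=v(\alpha)v(\beta)^*$.

\emph{A reference state.} Fix non-zero projections $q_1,q_2\in\CC$ with $q_1+q_2=1$. Let $\Lambda$ be the countable group generated by $q_1-q_2$ and all the $w_k(i)$. Take a fully supported $\mu\in\mathrm{Prob}(\Lambda)$ and a normal faithful state $\psi_0$ on $\CC$. With the notation $\mu*\omega=\sum_g\mu(g)\,g\cdot\omega$, put
$$\psi_1=\sum_{n\geq0}2^{-n-1}\mu^{*n}*\psi_0,\qquad\psi=\tfrac12\big(\psi_1+(q_1-q_2)\cdot\psi_1\big).$$
As in \cite{Ne03,Zh24}, the point of the first average is that $\mu*\psi_1\leq2\psi_1$. Hence, for each $g\in\Lambda$, the state $g\cdot\psi$ is dominated by a multiple of $\psi$. By \eqref{relative},
$$C_k=\max\{\CE_\psi(c_j(\alpha,\beta))\mid0\leq j<k,\ (\alpha,\beta)\in\Sigma_k\}<+\infty.$$
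Note also that $q_1$ and $q_2$ lie in the centralizer of $\psi$.

\emph{The embedding.} Since $\sum_i\Vert z_i\Vert_2^2=1$, dominated convergence gives positive integers $m_k$ with $m_{k+1}\geq m_k+d_k$ and
\begin{equation}\label{remote}
C_k\sum_i\Vert z_i-E_{N\otimes R_{m_k}}(z_i)\Vert_2^2\leq2^{-k}.
\end{equation}
Put $F_k=\{m_k+1,\dots,m_k+d_k\}$, $L_k=\bigcup_{l>k}F_l$ and $P_k=P(L_k)$. The algebras $P_k$ increase, and their union is dense because $N\otimes R_{m_k}\subset P_{k-1}$. Let $p_k(i)$, $i\in I_k$, be the minimal projections of $G_{F_k}''$. For $\alpha\in\Omega_k$, put $p(\alpha)=p_1(\alpha_1)\cdots p_k(\alpha_k)\in P_0$.

On $P_k$, the expectation onto $P_{k-1}$ is $a\mapsto\sum_ip_k(i)ap_k(i)$. Therefore
\begin{equation}\label{decomposition}
L^2(P)=L^2(P_0)\oplus\bigoplus_{k\geq1}\ \bigoplus_{(\alpha,\beta)\in\Sigma_k}p(\alpha)L^2(P_k)p(\beta).
\end{equation}
The components of $a\in P$ are $a_0=E_{P_0}(a)$ and $a_{\alpha\beta}=p(\alpha)E_{P_k}(a)p(\beta)$.

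Define unitaries in $R\ovt\CC$ by
$$W_k=\sum_{i\in I_k}p_k(i)\otimes w_k(i),\qquad\Theta_k=W_1\cdots W_k=\sum_{\alpha\in\Omega_k}p(\alpha)\otimes v(\alpha),\qquad\Theta_0=1.$$
Since $W_l$ commutes with $P_k\otimes1$ for $l>k$, the formulas $\rho(a)=\Theta_k(a\otimes1)\Theta_k^*$, $a\in P_k$, define a $*$-homomorphism on $\bigcup_kP_k$. Put $\rho_j=\Ad\Theta_j^*\circ\rho$, so that $\rho_0=\rho$. Then
\begin{equation}\label{rho}
\rho_j(a_0)=a_0\otimes1,\qquad\rho_j(a_{\alpha\beta})=a_{\alpha\beta}\otimes c_j(\alpha,\beta).
\end{equation}
As $\tau(a_{\alpha\beta})=0$, we get
\begin{equation}\label{hyperstate}
(\tau\otimes\omega)\circ\rho_j=\tau\qquad\text{for every normal state $\omega$ on $\CC$.}
\end{equation}
Taking $\omega$ faithful, we see that $\rho_j$ extends to a normal embedding of $P$, for which \eqref{hyperstate} still holds. By \eqref{hyperstate}, for $\xi\in L^2(\CC)$, the vectors $\rho_j(a)(\hat1\otimes\xi)$ and $(\hat1\otimes\xi)\rho_j(a)$ have norm $\Vert a\Vert_2\Vert\xi\Vert$. So they can be computed term by term from \eqref{decomposition} and \eqref{rho}.

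\medskip
(1) We have $\rho=\id_N\otimes\rho|_R$, with $\rho(R)\subset R\ovt\CC$. By Theorem \ref{transfer}, it suffices to show that every $b\in\rho(R)'\cap(R\ovt\CC)$ is a scalar.

Put $n_k=m_k+d_k$. Then $R_{n_k}\subset P_k$ and $\Theta_k\in R_{n_k}\otimes\CC$. The element $\Theta_k^*b\Theta_k$ commutes with $R_{n_k}\otimes1$, so
$$(E_{R_{n_k}}\otimes\id)(b)=\Theta_k(1\otimes b_k)\Theta_k^*$$
for some $b_k\in\CC$ with $\Vert b_k\Vert\leq\Vert b\Vert$. Applying $E_{R_{n_{k-1}}}\otimes\id$ gives $b_{k-1}=T_k(b_k)$ for $k\geq2$. Hence $b_j=T_{j+1}\circ\dots\circ T_k(b_k)$ for $k>j\geq1$. By Lemma \ref{averaging}(1), $\omega(b_j)=0$ whenever $\omega\in\CC_*$ vanishes at $1$. So each $b_j$ is a scalar, and so is $b=\lim_j(E_{R_{n_j}}\otimes\id)(b)$.

\medskip
(2) Let $\omega$ be a normal faithful state on $\CC$. By \eqref{hyperstate}, $\Theta_j\cdot(\tau\otimes\omega)$ is a normal faithful hyperstate for $\rho(M)\subset\CA$. Conjugating by $\Theta_j^*$, we see that its entropy is
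$$h_j(\omega):=\sum_i\CE_{\tau\otimes\omega}(\rho_j(z_i)).$$
The modular operator of $\tau\otimes\psi$ is $1\otimes\Delta_\psi$, the sum \eqref{decomposition} is orthogonal, and $\CE_\psi(1)=0$. So, for $a\in P$,
\begin{align*}
\CE_{\tau\otimes\psi}(\rho_j(a))&=\sum_{k>j}\ \sum_{(\alpha,\beta)\in\Sigma_k}\Vert a_{\alpha\beta}\Vert_2^2\,\CE_\psi(c_j(\alpha,\beta))\\
&\leq\sum_{k>j}C_k\Vert a-E_{N\otimes R_{m_k}}(a)\Vert_2^2.
\end{align*}
By \eqref{remote}, $h_j(\psi)\leq2^{-j}$. It remains to show that, for fixed $j$, the function $h_j$ takes every value in $[h_j(\psi),+\infty)$. As in \cite{Da15}, we vary the weights of a partition into two pieces.

For $0<s<1$, put $\lambda_1=s/\psi(q_1)$, $\lambda_2=(1-s)/\psi(q_2)$ and $\omega_s=\psi((\lambda_1q_1+\lambda_2q_2)\,\cdot\,)$. This is a normal faithful state, equal to $\psi$ when $s=\psi(q_1)$. Since $q_1,q_2$ centralize $\psi$, the subspaces $q_lL^2(\CC)q_r$ reduce $\Delta_\psi$, and
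$$\xi_{\omega_s}=\xi_\psi(\lambda_1^{1/2}q_1+\lambda_2^{1/2}q_2),\qquad\Delta_{\omega_s}=\frac{\lambda_l}{\lambda_r}\Delta_\psi\ \text{ on }q_lL^2(\CC)q_r.$$
Write $q_l$ also for $1\otimes q_l$. Let $\nu_{lr}$ be the sum over $i$ of the spectral measures of $1\otimes\Delta_\psi$ at the vectors
$$q_l\rho_j(z_i)(\hat1\otimes\xi_\psi)q_r=q_l\rho_j(z_i)q_r(\hat1\otimes\xi_\psi).$$
The probability measure $\sum_{l,r}\nu_{lr}$ has first moment $1$, and $h_j(\psi)<+\infty$. Hence $\log t$ is integrable for each $\nu_{lr}$. We obtain
\begin{align*}
h_j(\omega_s)&=-\sum_{l,r}\lambda_r\int\log\Big(\frac{\lambda_l}{\lambda_r}t\Big)\dd\nu_{lr}(t)\\
&=-\sum_{l,r}\lambda_r\int\log t\dd\nu_{lr}(t)+\big(\lambda_1\Vert\nu_{21}\Vert-\lambda_2\Vert\nu_{12}\Vert\big)\log\frac{\lambda_1}{\lambda_2}.
\end{align*}
This is continuous in $s$. It tends to $+\infty$ as $s\to1$ if $\nu_{21}\neq0$, and as $s\to0$ if $\nu_{12}\neq0$. If both measures vanished, then $q_1$ would commute with every $\rho_j(z_i)$, hence with $\rho_j(M)$, contradicting (1). The intermediate value theorem now gives (2).

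\medskip
(3) By \eqref{rho}, the vectors $(\hat1\otimes\xi)\rho(a)$, with $\xi\in L^2(\CC)$ and $a\in P$, span a dense subspace of $L^2(\CA)$. So it suffices to check \eqref{mixing} for two such vectors $(\hat1\otimes\xi)\rho(a)$ and $(\hat1\otimes\eta)\rho(a')$, where $a,a'\in(P)_1$. Let $u\in\CU(M)$ and $y\in(M)_1$, and put $b=a'y^*a^*\in(P)_1$. The coefficient to be estimated is
\begin{align*}
&\big\langle\rho(u)(\hat1\otimes\xi),(\hat1\otimes\eta)\rho(b)\big\rangle\\
&\qquad=\tau\big(E_{P_0}(b)^*E_{P_0}(u)\big)\langle\xi,\eta\rangle+\sum_{l\geq1}\ \sum_{(\alpha,\beta)\in\Sigma_l}\tau\big((b_{\alpha\beta})^*u_{\alpha\beta}\big)\big\langle c_0(\alpha,\beta)\xi,\eta c_0(\alpha,\beta)\big\rangle.
\end{align*}
The last inner product equals $\langle v(\beta)^*\xi v(\beta),v(\alpha)^*\eta v(\alpha)\rangle$. Split the sum at $l=k$ and apply the Cauchy-Schwarz inequality to each part. The coefficient is then bounded in modulus by
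$$\Vert\xi\Vert\Vert\eta\Vert\,\Vert E_{P_k}(u)\Vert_2+\sup_{l>k}\epsilon_l(\xi,\eta),$$
which does not depend on $y$. Take $u=u_n$, let $n\to\infty$, and then let $k\to\infty$. Lemma \ref{averaging}(2) gives \eqref{mixing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
(i) $\Rightarrow$ (ii) is Theorem \ref{transfer}, and (ii) $\Rightarrow$ (iii) is the case $\CB=R$.

\medskip
(iii) $\Rightarrow$ (i): Let $M\subset N\ovt R$ be irreducible. The $M$-central vectors of $L^2(N\ovt R)$ are the multiples of $\hat1$. The unit vectors $\hat1\otimes\hat Z_j$ are almost central and orthogonal to $\hat1$. By Subsection \ref{bimodules}, $M$ fails property (T).

\medskip
(i) $\Rightarrow$ (iv): The factor $P=N\ovt R$ of Theorem \ref{transfer} depends only on $M$. Given $\CC$ and $\varphi$, take the inclusion of Proposition \ref{construction}. It is irreducible and satisfies (c).

By Corollary \ref{escape}, there are $u_n\in\CU(M)$ with $\Vert E_{P(L_n)}(u_n)\Vert_2\leq1/n$. Since the algebras $P(L_k)$ increase, Proposition \ref{construction}(3) applies to $(u_n)$. So $L^2(\CA)$ is weakly mixing, which proves (a). In particular, $L^2(\CA)$ has no non-zero central vector, and $\CA$ has no normal hypertrace. By (c) and Lemma \ref{small entropy}, $L^2(\CA)$ has almost central unit vectors. Any weak* cluster point of their vector states is a hypertrace. This proves (b).

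\medskip
Condition (iv) implies (v), and it implies (vi) for every $\varphi$. The implication (v) $\Rightarrow$ (i) is contained in \cite[Theorem A]{Zh24}, recalled in the introduction.

\medskip
(vi) $\Rightarrow$ (i): Suppose that $h_\varphi(\CA_n,\zeta_n)\to0$ for some normal generating $\varphi$, where no $\CA_n$ has a normal hypertrace. If $M$ had property (T), Lemma \ref{small entropy} would give a non-zero central vector in $L^2(\CA_n)$ for large $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
(i) $\Rightarrow$ (ii): Choose $M\subset P$ so that \eqref{decay} holds, and construct $M\subset\CA$ as above. By Corollary \ref{escape}, every weakly null sequence in $\CU(M)$ satisfies the hypothesis of Proposition \ref{construction}(3). Hence $L^2(\CA)$ is mixing.

\medskip
(ii) $\Rightarrow$ (iii) is immediate.

\medskip
(iii) $\Rightarrow$ (i): By \cite[Theorem B]{Zh24}, the existence of any inclusion with a hypertrace and with $L^2(\CA)$ mixing implies the Haagerup property.
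\end{proof}

One inclusion can serve countably many hyperstates $\varphi_1,\varphi_2,\dots$ at once: it is enough to impose \eqref{remote} for $\varphi_1,\dots,\varphi_k$ at stage $k$. The first part of Theorem \ref{thm C} shows that it cannot serve all of them. Its proof adapts the weakly wandering sets of Hajian-Kakutani \cite{HK64}.

\begin{proof}[Proof of Theorem \ref{thm C}]
(1) Fix a normal faithful state $\omega$ on $\CA$. Since $L^2(\CA)$ has no non-zero $M$-central vector, the closed convex hull of $\{u\xi_\omega u^*\mid u\in\CU(M)\}$ contains $0$. So we can inductively choose $u_n\in\CU(M)$ such that the unit vectors $\eta_n=u_n\xi_\omega u_n^*$ satisfy
$$\sum_{m<n}\langle\eta_n,\eta_m\rangle\leq2^{-n}.$$
These inner products are non-negative, as $\eta_n\in L^2(\CA)_+$. Hence the Gram matrix of $(\eta_n)$ is bounded on $\ell^2$, and $\sum_n|\langle\eta_n,\xi\rangle|^2<+\infty$ for every $\xi\in L^2(\CA)$.

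Take $\mu_n>0$ with $\sum_n\mu_n=1$ and $-\sum_n\mu_n\log\mu_n=+\infty$, and a dense sequence $(v_n)$ in $\CU(M)$. Then
$$\varphi=\frac12\sum_{n\geq1}\mu_n\langle\,\cdot\,\hat u_n,\hat u_n\rangle+\frac12\sum_{n\geq1}2^{-n}\langle\,\cdot\,\hat v_n,\hat v_n\rangle$$
is a normal regular strongly generating hyperstate.

Let $\zeta$ be any normal faithful hyperstate on $\CA$. Put $\zeta_n=u_n^*\cdot\zeta$ and $a_n=\langle\xi_\omega,\xi_{\zeta_n}\rangle=\langle\eta_n,\xi_\zeta\rangle$. Then $0\leq a_n\leq1$ and $\sum_na_n^2<+\infty$. Let $p_n$ be the support of the positive part of $\omega-\zeta_n$. By \eqref{PS},
$$2-2a_n\leq\Vert\omega-\zeta_n\Vert=2\big(\omega(p_n)-\zeta_n(p_n)\big),$$
that is, $\omega(1-p_n)+\zeta_n(p_n)\leq a_n$. By faithfulness, $a_n>0$ and $p_n\to1$ strongly. So $\zeta(p_n)\geq1/2$ for large $n$. For such $n$, \eqref{relative} and \eqref{binary} give
$$\CE_\zeta(u_n)=S(\zeta\Vert\zeta_n)\geq-\tfrac14\log(a_n^2)-\log2.$$
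The inequality $\log t\leq t$ at $t=a_n^2/\mu_n$ gives $-\mu_n\log(a_n^2)\geq-\mu_n\log\mu_n-a_n^2$. By \eqref{entropy}, we conclude that
$$h_\varphi(\CA,\zeta)\geq\frac12\sum_n\mu_n\CE_\zeta(u_n)=+\infty.$$

(2) The non-trivial dual automorphisms of $M=Q\rtimes\ZZ$ are outer, because they fix $Q$ pointwise and $Q'\cap M=\bC$. Twisting one side of $L^2(M)$ by them gives bimodules without non-zero central vectors. In these bimodules, $\hat1$ becomes almost central as the automorphism tends to the identity. So $M$ fails property (T).

Suppose that no $\epsilon$ exists for some $\varphi$. Then there are inclusions $M\subset\CA_n$ without normal hypertrace and normal faithful $\varphi$-stationary hyperstates $\zeta_n$ with $h_\varphi(\CA_n,\zeta_n)\to0$. By Lemma \ref{small entropy} and property (T) of $Q$, the space $L^2(\CA_n)$ has a non-zero $Q$-central vector for large $n$. So $\CA_n$ has a normal $Q$-central state. By Lemma \ref{stationary}, it has a normal hypertrace, a contradiction.
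\end{proof}

We end with an example for Theorem \ref{thm C}(2). Let $\Gamma=M_{3\times2}(\ZZ)\rtimes\mathrm{SL}_3(\ZZ)$ and $Q=L(\Gamma)$. We have $\Gamma=\Gamma_1\Gamma_2$ for two subgroups isomorphic to the Kazhdan group $\ZZ^3\rtimes\mathrm{SL}_3(\ZZ)$ \cite{BHV08}, so $\Gamma$ has property (T). Every non-trivial element of $\Gamma$ has infinitely many conjugates under $\mathrm{SL}_3(\ZZ)$. Hence $L(\mathrm{SL}_3(\ZZ))'\cap Q=\bC$, and $Q$ is a $\mathrm{II}_1$ factor with property (T) by \cite{CJ85}. Right multiplication by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $M_{3\times2}(\ZZ)$ induces an automorphism of $Q$ of infinite order. It fixes $L(\mathrm{SL}_3(\ZZ))$ pointwise, so all its non-zero powers are outer.

\begin{thebibliography}{AMTW00}

\bibitem[AMTW00]{AMTW00} A. Ambainis, M. Mosca, A. Tapp and R. de Wolf, \emph{Private quantum channels}, Proc. 41st IEEE Symposium on Foundations of Computer Science (2000), 547--553.

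\bibitem[AIM21]{AIM21} Y. Arano, Y. Isono and A. Marrakchi, \emph{Ergodic theory of affine isometric actions on Hilbert spaces}, Geom. Funct. Anal. \textbf{31} (2021), 1013--1094.

\bibitem[BF11]{BF11} J. Bannon and J. Fang, \emph{Some remarks on Haagerup's approximation property}, J. Operator Theory \textbf{65} (2011), 403--417.

\bibitem[BHV08]{BHV08} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[BHT16]{BHT16} L. Bowen, Y. Hartman and O. Tamuz, \emph{Property (T) and the Furstenberg entropy of nonsingular actions}, Proc. Amer. Math. Soc. \textbf{144} (2016), 31--39.

\bibitem[BHT17]{BHT17} L. Bowen, Y. Hartman and O. Tamuz, \emph{Generic stationary measures and actions}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1405.2260.

\bibitem[CJ85]{CJ85} A. Connes and V. Jones, \emph{Property T for von Neumann algebras}, Bull. London Math. Soc. \textbf{17} (1985), 57--62.

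\bibitem[Da15]{Da15} A. I. Danilenko, \emph{Furstenberg entropy values for nonsingular actions of groups without property (T)}, arXiv:1512.05139.

\bibitem[Da21]{Da21} A. I. Danilenko, \emph{Krieger's type for ergodic nonsingular Poisson actions of non-(T) locally compact groups}, arXiv:2105.06164.

\bibitem[DP22]{DP22} S. Das and J. Peterson, \emph{Poisson boundaries of $\mathrm{II}_1$ factors}, Compos. Math. \textbf{158} (2022); arXiv:2009.11787.

\bibitem[DKP23]{DKP23} C. Ding, S. Kunnawalkam Elayavalli and J. Peterson, \emph{Properly proximal von Neumann algebras}, Duke Math. J. \textbf{172} (2023).

\bibitem[Ha75]{Ha75} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem[HK64]{HK64} A. Hajian and S. Kakutani, \emph{Weakly wandering sets and invariant measures}, Trans. Amer. Math. Soc. \textbf{110} (1964), 136--151.

\bibitem[JS87]{JS87} V. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. \textbf{109} (1987), 91--114.

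\bibitem[KS66]{KS66} I. Kov\'acs and J. Sz\H{u}cs, \emph{Ergodic type theorems in von Neumann algebras}, Acta Sci. Math. (Szeged) \textbf{27} (1966), 233--246.

\bibitem[MV24]{MV24} A. Marrakchi and S. Vaes, \emph{Ergodic states on type $\mathrm{III}_1$ factors and ergodic actions}, arXiv:2305.14217.

\bibitem[Ne03]{Ne03} A. Nevo, \emph{The spectral theory of amenable actions and invariants of discrete groups}, Geom. Dedicata \textbf{100} (2003), 187--218.

\bibitem[OP93]{OP93} M. Ohya and D. Petz, \emph{Quantum entropy and its use}, Springer, 1993.

\bibitem[OOT17]{OOT17} R. Okayasu, N. Ozawa and R. Tomatsu, \emph{Haagerup approximation property via bimodules}, Math. Scand. \textbf{121} (2017), 75--91.

\bibitem[PS12]{PS12} J. Peterson and T. Sinclair, \emph{On cocycle superrigidity for Gaussian actions}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 249--272.

\bibitem[Po21]{Po21} S. Popa, \emph{On ergodic embeddings of factors}, Comm. Math. Phys. \textbf{384} (2021); arXiv:1910.06923.

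\bibitem[Sh99]{Sh99} D. Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. \textbf{166} (1999), 1--47.

\bibitem[Ta23]{Ta23} H. Tan, \emph{Spectral gap characterizations of property (T) for $\mathrm{II}_1$ factors}, Int. Math. Res. Not. (2023); arXiv:2202.06089.

\bibitem[Zh24]{Zh24} S. Zhou, \emph{Hypertrace and entropy gap characterizations of property (T) for $\mathrm{II}_1$ factors}, J. Funct. Anal. \textbf{287} (2024), Paper No. 110530; arXiv:2312.15110.

\end{thebibliography}

\end{document}
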